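\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\title[Non-additivity of Buchstaber invariants]{Vector space Ramsey numbers and the non-additivity of Buchstaber invariants of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Buchstaber number, simple polytope, Gale diagram, vector space Ramsey number, bigraded Betti numbers, moment-angle manifold}
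\subjclass[2020]{Primary 57S12; Secondary 52B35, 05D10, 13F55}

\begin{document}

\begin{abstract}
We show that the Buchstaber numbers of simple polytopes are not additive under products.
The sharp upper bound for the real Buchstaber number of a product is given by a vector space Ramsey number, and the ordinary Buchstaber number of a product admits no bound in terms of those of the factors.
We also construct simple polytopes with equal bigraded Betti numbers and diffeomorphic moment-angle manifolds, one with Buchstaber number two and the other with arbitrarily large Buchstaber number.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a simple $n$-polytope with $m$ facets.
The sets of facets with nonempty intersection form a simplicial sphere $K_P$ on $[m]=\{1,\ldots,m\}$.
The torus $T^m$ acts on the moment-angle manifold $\cZ_P=(D^2,S^1)^{K_P}$, and the \emph{Buchstaber number} $s(P)$ is the maximal dimension of a subtorus whose action is free.
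Using the action of $\Z_2^m$ on $(D^1,S^0)^{K_P}$ instead gives the \emph{real Buchstaber number} $s_\R(P)$.
Here and below $\Z_p=\Z/p\Z$.
One has
$$
    1\le s(P)\le s_\R(P)\le m-n.
$$
Either invariant equals $1$ only for a simplex, and $s(P)=m-n$ exactly when $P$ supports a quasitoric manifold; see~\cite{BP,Er14}.

Buchstaber's problem asks for a combinatorial description of $s(P)$.
The definitions make sense for any simplicial complex, and in that generality Ayzenberg~\cite{Ay10,Ay14} found three obstacles to such a description.
The two invariants can differ, they are not additive under joins, and they are not determined by the bigraded Betti numbers.
His complexes are not spheres.
Choi and Jang~\cite{CJ} recently showed that the first phenomenon occurs for polytopes.
This paper treats the other two.

The first question concerns products.
Since $K_{P\times Q}$ is the join of $K_P$ and $K_Q$, we have $s(P\times Q)\ge s(P)+s(Q)$, with equality if one factor supports a quasitoric manifold~\cite{Er09,Ay10}.
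Does equality always hold?
Ayzenberg's counterexample for general complexes is the join of two graphs~\cite{Ay10}.
To our knowledge, the question has remained open for polytopes, for both invariants.

The second question concerns the bigraded Betti numbers of the face ring of $K_P$.
They determine $s(P)$ when $m\le n+3$~\cite{Er09}.
Small differences in $s(P)$ among polytopes with equal Betti numbers can be found by comparing the results on cyclic polytopes in~\cite{Ha} with the enumeration for neighborly polytopes in~\cite{BM}.
This leaves open whether the Betti numbers give any approximation to $s(P)$.
In particular, Erokhovets~\cite[Section~4]{Er12} asked for a criterion for $s=2$ in terms of them.

Both questions have negative answers.
Let $R(k,l)$ be the least $r$ such that, for every red--blue coloring of $\Z_2^r\setminus\{0\}$, there is a $k$-dimensional subspace whose nonzero vectors are all red or an $l$-dimensional subspace whose nonzero vectors are all blue.
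This \emph{vector space Ramsey number} is finite by~\cite{GLR}.

\begin{theorem}\label{thm:main}
    Let $a,b\ge2$.
    If $P$ and $Q$ are simple polytopes with $s_\R(P)=a$ and $s_\R(Q)=b$, then
    $$
        s(P\times Q)\le s_\R(P\times Q)\le R(a+1,b+1)-1.
    $$
    There are simple polytopes with $s(P)=s_\R(P)=a$ and $s(Q)=s_\R(Q)=b$ for which both inequalities are equalities.
\end{theorem}

\begin{corollary}\label{cor:nonadditive}
    For all $a,b\ge2$, there are simple polytopes with $s(P)=s_\R(P)=a$, $s(Q)=s_\R(Q)=b$, and $s(P\times Q)\ge a+b+2$.
    If $a=b$, they also satisfy $s(P\times Q)\ge 2^a/(a+1)$.
\end{corollary}

If only the ordinary Buchstaber numbers of the factors are known, then there is no upper bound at all.

\begin{theorem}\label{thm:unbounded}
    There is a constant $k_0$ such that, for every $r\ge1$, some simple polytopes $P$ and $Q$ satisfy
    $$
        s(P)\le k_0,\qquad s(Q)=2,\qquad s(P\times Q)\ge r.
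    $$
\end{theorem}

The next theorem shows that the criterion sought by Erokhovets does not exist, even for polytopes.

\begin{theorem}\label{thm:betti}
    For every $c\ge3$, there are simple polytopes $P$ and $Q$ of the same dimension $n$, each with $n+c+1$ facets, such that
    $$
        s(P)=s_\R(P)=2\quad\text{and}\quad s_\R(Q)\ge s(Q)\ge c,
    $$
    while $\cZ_P$ and $\cZ_Q$ are diffeomorphic and have isomorphic bigraded cohomology rings over every field.
    In particular, $P$ and $Q$ have the same bigraded Betti numbers.
\end{theorem}

The method comes from Choi and Jang~\cite{CJ}.
They repeat one block of labels many times in the Gale dual of a cyclic polytope, and use the pigeonhole principle to reduce a hypothetical free action to an impossible configuration in a finite projective space.
They finish with stellar subdivisions, which add vertices and give control of $m-s(P)$ only.
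We must keep $s(P)$ itself small, so we repeat blocks in a Gale diagram that needs no subsequent subdivision.

\section{Obstructions from finite geometry}\label{sec:finite}

We use the theorem of Graham, Leeb, and Rothschild~\cite{GLR} in the following form.
Given a finite field $\F$, integers $1\le t\le k$, and a number of colors, there is an $r$ such that every coloring of the $t$-dimensional subspaces of $\F^r$ is constant on those contained in some $k$-dimensional subspace.
We begin with three elementary estimates.

\begin{lemma}\label{lem:ramsey}
    We have $R(k+1,l)>R(k,l)$ and $R(3,3)\ge7$.
    For $k\ge3$, we have $R(k,k)>\lfloor(2^k-3)/k\rfloor$.
\end{lemma}
\begin{proof}
    Extend a coloring of $\Z_2^r$ to $\Z_2^{r+1}$ by making the new vectors red.
    The largest dimension of a red subspace grows by at most one, and there is no new blue subspace.
    This proves the first inequality.

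    For the second, color the nonzero vectors of $\Z_2^6$ by the value of
    $$
        x_1x_2+x_3x_4+x_5^2+x_5x_6+x_6^2.
    $$
    This nondegenerate quadratic form has Witt index two, so it vanishes on no three-dimensional subspace.
    By Chevalley's theorem, it has a nontrivial zero on every such subspace.

    For the last, color $\Z_2^r\setminus\{0\}$ at random, where $rk\le2^k-3$.
    The expected number of monochromatic $k$-dimensional subspaces is at most $2^{rk}\cdot2^{2-2^k}<1$.
\end{proof}

\begin{lemma}\label{lem:seven}
    Let $Y\subset\Z_2^r\setminus\{0\}$ have at most seven elements, and suppose that $Y\cup\{0\}$ is not a three-dimensional subspace.
    Then there are $f,f'\in\Z_2^r$ such that every $y\in Y$ satisfies $f\cdot y=1$ or $f'\cdot y=1$.
\end{lemma}
\begin{proof}
    If $|Y|=7$, there are distinct $y,y'\in Y$ with $y+y'\notin Y$.
    In the quotient by $y+y'$, the image of $Y$ consists of at most six vectors, all nonzero.
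    We may therefore assume that $|Y|\le6$.
    As long as the ambient space has dimension at least three, it contains a nonzero vector outside $Y$, and we pass to the quotient by that vector.
    We arrive at a linear map to $\Z_2^2$ that kills no element of $Y$.
    Its two coordinates are $f$ and $f'$.
\end{proof}

Fix $r\ge1$, and put $I=\{0,1,\ldots,5\}^r\subset\Z^r$.
For a prime $p$ and a nonzero $x\in\Z_p^r$, let
$$
    \omega(x)=\{f\in I: f\cdot x\ne0\text{ in }\Z_p\}.
$$
These sets are nonempty, and distinct vectors of $\Z_2^r$ give distinct sets.
For $X\subset\Z_2^r\setminus\{0\}$, define
$$
    \cN_X=\{\omega(x):x\in X\}\quad\text{and}\quad
    \cN_\odd=\{\omega(x): p\text{ an odd prime},\ 0\ne x\in\Z_p^r\}.
$$
Both families are finite, since $I$ is finite.
Write $\mu(X)$ for the largest dimension of a subspace contained in $X\cup\{0\}$.

\begin{lemma}\label{lem:binary}
    Let $k\ge3$, let $E=\Z_2^k\setminus\{0\}$, and let $\xi\colon E\to\cN_X\cup\cN_\odd$.
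    Suppose that, for every three-dimensional subspace $\Pi\subset\Z_2^k$, no set $\{f,f'\}\subset I$ meets all the sets $\xi(u)$ with $u\in\Pi\cap E$.
    Then $\mu(X)\ge k$.
\end{lemma}
\begin{proof}
    Fix $\Pi$, and let $Y$ consist of those $x\in X$ with $\omega(x)\in\xi(\Pi\cap E)$.
    We claim that $Y\cup\{0\}$ is a three-dimensional subspace.
    If not, take the two binary vectors given by Lemma~\ref{lem:seven}, and lift them independently and uniformly at random to $f,f'\in I$.
    Then $\{f,f'\}$ meets $\omega(x)$ for every $x\in Y$.

    Each coordinate of $f$ takes three values, which are distinct modulo every odd prime.
    Hence $f$ lies outside a given member of $\cN_\odd$ with probability at most $1/3$, and the same holds for $f'$.
    The probability that $\{f,f'\}$ misses some $\xi(u)$ with $u\in\Pi\cap E$ is therefore at most $7/9$.
    This contradicts the hypothesis and proves the claim.

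    It follows that all values of $\xi$ lie in $\cN_X$, so we may regard $\xi$ as a map to $X$.
    Put $\xi(0)=0$.
    By the claim, $\xi$ sends every three-dimensional subspace bijectively onto a three-dimensional subspace.
    Thus $\xi$ is injective, and we are done if $k=3$.
    If $k\ge4$, every two-dimensional subspace is the intersection of two three-dimensional ones.
    By injectivity, its image is a subspace with four elements.
    Hence $\xi$ is linear, and its image is a $k$-dimensional subspace of $X\cup\{0\}$.
\end{proof}

The second obstruction compares characteristics two and three.
We call the one-dimensional subspaces of $\Z_3^k$ \emph{points} and the two-dimensional subspaces \emph{lines}.
Every line contains four points.

\begin{lemma}\label{lem:ternary}
    There is an integer $k_0$ with the following property.
    For no $r$ is there a map $\eta$ from the points of $\Z_3^{k_0}$ to $\Z_2^r\setminus\{0\}$ such that every line contains three points whose images have sum zero.
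\end{lemma}
\begin{proof}
    A line has a unique reduced row echelon basis $(u,w)$, and its points are spanned by
    $$
        w,\quad u,\quad u+w,\quad u+2w.
    $$
    Given $\eta$, choose on each line a triple with sum zero, and color the line by the position of the omitted point in this list.
    Let $k_0$ be so large that every four-coloring of the lines of $\Z_3^{k_0}$ is constant on the lines of some three-dimensional subspace.
    Identify that subspace with $\Z_3^3$ by its reduced row echelon basis.
    A product of matrices in reduced row echelon form and of full row rank is again of this form, so the identification respects the above lists.

    Suppose first that $w$ is always omitted.
    Then $\eta$ has sum zero on every affine line of the affine plane $\{(1,y,z)\}$.
    Adding three parallel lines shows that the sum over the whole plane is zero.
    Adding the four lines through a point $u$ shows that the sum over the other eight points is zero.
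    Hence $\eta(u)=0$, a contradiction.

    Suppose next that $u+tw$ is always omitted, for a fixed $t\in\Z_3$.
    With $t_i=t+i$ for $i=1,2$, we have
    \begin{equation}\label{eq:type}
        \eta(w)=\eta(u+t_1w)+\eta(u+t_2w)
    \end{equation}
    for every reduced echelon basis $(u,w)$.
    Put $\alpha_i(z)=\eta(1,t_i,z)$.
    Taking $u=(1,0,z)$ and $w=(0,1,y)$ in~\eqref{eq:type} gives
    $$
        \alpha_1(z_1)+\alpha_2(z_2)=\eta(0,1,z_2-z_1)\qquad\text{for all }z_1,z_2\in\Z_3.
    $$
    The right side is unchanged if $1$ is added to both $z_1$ and $z_2$.
    Thus $\alpha_1(z)+\alpha_1(z+1)$ is a constant $\kappa$.
    Summing over $z\in\Z_3$ gives $3\kappa=0$, so $\kappa=0$ and $\alpha_1$ is constant.
    Now~\eqref{eq:type} with $u=(1,t_1,0)$ and $w=(0,0,1)$ gives $\eta(w)=\alpha_1(t_1)+\alpha_1(t_2)=0$, again a contradiction.
\end{proof}

To apply these lemmas, we use Erokhovets' description of free actions in terms of nonfaces~\cite[Section~2.3]{Er12}.
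For a matrix $S$ over $\Z$ or $\Z_p$ with rows $S_1,\ldots,S_m$, and for $x\in\Z_p^r$, write $\supp(Sx)=\{i:S_i\cdot x\ne0\text{ in }\Z_p\}$.

\begin{lemma}\label{lem:criterion}
    Let $P$ be a simple polytope with $m$ facets.
    \begin{enumerate}
        \item $s(P)\ge r$ if and only if there is an $S\in M_{m,r}(\Z)$ such that $\supp(Sx)\notin K_P$ for every prime $p$ and every nonzero $x\in\Z_p^r$.
        \item $s_\R(P)\ge r$ if and only if there is an $S\in M_{m,r}(\Z_2)$ such that $\supp(Sx)\notin K_P$ for every nonzero $x\in\Z_2^r$.
    \end{enumerate}
\end{lemma}

Indeed, an element of $T^m$ or $\Z_2^m$ has a fixed point exactly when its nontrivial coordinates form a face, and every nontrivial closed subgroup of a torus contains an element of prime order.
In particular, $s(P)\ge c$ if $K_P$ has $c$ pairwise disjoint nonfaces: use the row $e_i$ on the $i$th nonface and zero rows elsewhere.

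\section{Construction of the factors}\label{sec:construction}

We recall Gale duality in the form that we need; see~\cite[Section~5.4]{Gr}.
Let $(g_v)_{v\in V}$ be a finite family in $\R^N$ in which any $N$ vectors are linearly independent.
For a nonzero linear form $\ell$, put
$$
    V_\ell=\{v\in V:\ell(g_v)>0\}.
$$
If $|V_\ell|\ge2$ for every $\ell\ne0$, then the family is a Gale diagram of a simplicial polytope with vertex set $V$ and dimension $|V|-N-1$.
The polar simple polytope $P$ satisfies
\begin{equation}\label{eq:gale}
    \sigma\notin K_P\quad\Longleftrightarrow\quad \sigma\supset V_\ell\text{ for some }\ell\ne0.
\end{equation}

The following proposition realizes a prescribed family of sets by nonfaces of a polytope, and limits what any other short list of nonfaces can do.
Call a subfamily $\tau$ of a family of sets \emph{intersecting} if it is empty or its members have a common element.

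\begin{proposition}\label{prop:polytope}
    Let $\cN$ be a nonempty family of nonempty subsets of a finite set $I$, and let $h\ge1$.
    There are a simple polytope $P$, with $K_P$ on a vertex set $V$, and a map $\pi\colon V\to I$ with the following properties.
    \begin{enumerate}
        \item $\pi^{-1}(\omega)\notin K_P$ for every $\omega\in\cN$.
        \item Let $(\sigma_u)_{u\in E}$ be nonfaces of $K_P$, where $|E|\le h$.
        Then there are a map $\xi\colon E\to\cN$, a partition $E=E^+\sqcup E^-$, and a vertex $v_\tau$ for each intersecting $\tau\subset\cN$, such that $v_\tau\in\sigma_u$ whenever
        $$
            u\in E^+\text{ and }\xi(u)\in\tau,\qquad\text{or}\qquad u\in E^-\text{ and }\xi(u)\notin\tau.
        $$
        \item $s(P)\ge2$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Write $\cN=\{\omega_1,\ldots,\omega_N\}$, and put $\nu=hN^2+2$ and $\Lambda=5N^2$.
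    Let $V$ consist of the pairs $(j,\tau)$ with $j\in[\nu]$ and $\tau\subset\cN$ intersecting.
    Thus $V$ is made of $\nu$ copies of one block.
    Choose $\pi(j,\tau)\in I$ to lie in all members of $\tau$.
    Define $g_{(j,\tau)}\in\R^N$ to have $i$th coordinate
    $$
        \begin{cases}
            \phantom{-}\theta_{j,\tau,i}\,\Lambda^{ij}&\text{if }\omega_i\in\tau,\\
            -\theta_{j,\tau,i}\,\Lambda^{ij}&\text{if }\omega_i\notin\tau,
        \end{cases}
        \qquad\text{where }1\le\theta_{j,\tau,i}\le2.
    $$
    The vectors range independently over sets with nonempty interior.
    For a generic choice of the numbers $\theta_{j,\tau,i}$, any $N$ of them are therefore linearly independent.

    Let $\ell=(\ell_1,\ldots,\ell_N)\ne0$.
    Call the block $j$ \emph{good for $\ell$, with leading index $i$,} if
    $$
        |\ell_i|\Lambda^{ij}>2N|\ell_{i'}|\Lambda^{i'j}\qquad\text{for all }i'\ne i.
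    $$
    In that case the $i$th term decides the sign of $\ell(g_{(j,\tau)})$ for every $\tau$.
    Hence
    \begin{equation}\label{eq:sign}
        (j,\tau)\in V_\ell\quad\Longleftrightarrow\quad
        (\ell_i>0\text{ and }\omega_i\in\tau)\ \text{ or }\ (\ell_i<0\text{ and }\omega_i\notin\tau).
    \end{equation}
    If $j$ is not good, then the two largest of the numbers $|\ell_i|\Lambda^{ij}$ are nonzero and have ratio in $[1/(2N),2N]$.
    For a fixed pair of indices, this ratio is a geometric progression in $j$ whose step, or its inverse, is at least $\Lambda>4N^2$.
    So each pair accounts for at most one $j$, and at most $\binom N2$ blocks fail to be good for $\ell$.

    In particular, at least two blocks are good for $\ell$.
    Each contains an element of $V_\ell$, as we see by taking $\tau=\{\omega_i\}$ or $\tau=\varnothing$ in~\eqref{eq:sign}.
    We obtain a simple polytope $P$ satisfying~\eqref{eq:gale}.

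    If $\ell$ is the $i$th coordinate, then $V_\ell\subset\pi^{-1}(\omega_i)$.
    This proves~(1).
    The nonfaces $V_\ell$ and $V_{-\ell}$ are disjoint, which proves~(3).

    For~(2), choose $\ell^u\ne0$ with $V_{\ell^u}\subset\sigma_u$.
    Since $\nu>h\binom N2$, the pigeonhole principle gives a block $j$ that is good for every $\ell^u$.
    Let $i(u)$ be the leading index, and put $\xi(u)=\omega_{i(u)}$.
    Place $u$ in $E^+$ or $E^-$ according to the sign of $\ell^u_{i(u)}$.
    By~\eqref{eq:sign}, the vertices $v_\tau=(j,\tau)$ have the required property.
\end{proof}

From now on, $I=\{0,\ldots,5\}^r$ as in Section~\ref{sec:finite}.
For a polytope $P$ given by Proposition~\ref{prop:polytope}, let $S^P$ be the integer matrix with rows $\pi(v)$, $v\in V$.
Then $\supp(S^Px)=\pi^{-1}(\omega(x))$, so
\begin{equation}\label{eq:free}
    \supp(S^Px)\notin K_P\qquad\text{whenever }\omega(x)\in\cN.
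\end{equation}

\begin{lemma}\label{lem:factor}
    Let $a\ge2$, and let $X\subset\Z_2^r\setminus\{0\}$ satisfy $\mu(X)\le a$.
    Let $P$ be obtained from Proposition~\ref{prop:polytope} with $\cN=\cN_X\cup\cN_\odd$ and $h=2^{a+1}$.
    Then
    $$
        \mu(X)\le s(P)\le s_\R(P)\le a.
    $$
\end{lemma}
\begin{proof}
    Choose a subspace of dimension $\mu(X)$ in $X\cup\{0\}$.
    Reduction $GL_r(\Z)\to GL_r(\Z_2)$ is surjective, so a basis of this subspace lifts to part of a basis of $\Z^r$.
    The matrix $U$ with these lifts as columns is injective modulo every prime.
    By~\eqref{eq:free}, the matrix $S^PU$ satisfies Lemma~\ref{lem:criterion}(1).
    Hence $s(P)\ge\mu(X)$.

    Suppose that $s_\R(P)\ge a+1$, and take a binary matrix $S$ with $a+1$ columns as in Lemma~\ref{lem:criterion}(2).
    Apply Proposition~\ref{prop:polytope}(2) to the nonfaces $\sigma_u=\supp(Su)$, where $u\in E=\Z_2^{a+1}\setminus\{0\}$.
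    Since $\mu(X)\le a$, Lemma~\ref{lem:binary} gives a three-dimensional subspace $\Pi$ and a set $\{f,f'\}$ meeting every member of $\xi(\Pi\cap E)$.
    Let $\tau$ consist of the members that contain $f$, and let $\tau'$ consist of the remaining ones.
    Both families are intersecting.

    For $u\in\Pi\cap E$, the set $\xi(u)$ belongs to exactly one of $\tau$ and $\tau'$.
    Whether $u$ lies in $E^+$ or in $E^-$, it follows that $\sigma_u$ contains $v_\tau$ or $v_{\tau'}$.
    Thus the rows of $S$ indexed by $v_\tau$ and $v_{\tau'}$ have no common nontrivial zero on $\Pi$.
    This is impossible, since $\dim\Pi=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    A set of vertices is a nonface of the join $K_P*K_Q$ exactly when its part in $K_P$ or its part in $K_Q$ is a nonface.

    Let $r=s_\R(P\times Q)$, and split a matrix given by Lemma~\ref{lem:criterion}(2) into its rows $S'$ for $P$ and its rows $S''$ for $Q$.
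    Color a nonzero $x\in\Z_2^r$ red if $\supp(S'x)\notin K_P$, and blue otherwise.
    Every blue $x$ satisfies $\supp(S''x)\notin K_Q$.
    By Lemma~\ref{lem:criterion}(2), red subspaces have dimension at most $a$ and blue subspaces have dimension at most $b$.
    Hence $r<R(a+1,b+1)$.

    For sharpness, put $r=R(a+1,b+1)-1$.
    There is a partition $\Z_2^r\setminus\{0\}=X\sqcup Y$ with $\mu(X)\le a$ and $\mu(Y)\le b$.
    Lemma~\ref{lem:ramsey} gives $r\ge R(a,b+1)$, so $\mu(X)=a$.
    By symmetry, $\mu(Y)=b$.
    Apply Lemma~\ref{lem:factor} to $(X,a)$ and to $(Y,b)$.
    The resulting polytopes satisfy $s(P)=s_\R(P)=a$ and $s(Q)=s_\R(Q)=b$.
    By~\eqref{eq:free}, the matrix obtained by placing $S^P$ above $S^Q$ satisfies Lemma~\ref{lem:criterion}(1) for $P\times Q$.
    Thus $s(P\times Q)\ge r$, and both inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonadditive}]
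    Take the extremal polytopes of Theorem~\ref{thm:main}.
    By Lemma~\ref{lem:ramsey} and the symmetry of $R$,
    $$
        R(a+1,b+1)-1\ge6+(a-2)+(b-2)=a+b+2.
    $$
    For $a\ge3$, the same lemma gives
    $$
        R(a+1,a+1)-1\ge\Bigl\lfloor\frac{2^{a+1}-3}{a+1}\Bigr\rfloor\ge\frac{2^a}{a+1}.
    $$
    For $a=2$, this bound follows from the previous one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
    Let $k_0$ be as in Lemma~\ref{lem:ternary}.
    Let $Q$ be the polytope of Lemma~\ref{lem:factor} for $X=\varnothing$ and $a=2$.
    Then $s(Q)=2$ by that lemma and Proposition~\ref{prop:polytope}(3).
    Let $P$ be obtained from Proposition~\ref{prop:polytope} with $\cN=\cN_{\Z_2^r\setminus\{0\}}$ and $h=3^{k_0+1}$.
    By~\eqref{eq:free}, the matrix $S^P$ takes care of the prime $2$, and $S^Q$ takes care of all odd primes.
    Hence $s(P\times Q)\ge r$.

    Suppose that $s(P)\ge k_0+1$, and reduce modulo $3$ a matrix $S$ with $k_0+1$ columns given by Lemma~\ref{lem:criterion}(1).
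    Let $E$ be the set of points of $\Z_3^{k_0+1}$, and apply Proposition~\ref{prop:polytope}(2) to the nonfaces $\sigma_u=\supp(Su)$.
    Write $\xi(u)=\omega(\eta(u))$ with $\eta(u)\in\Z_2^r\setminus\{0\}$.
    The vertex $v_\varnothing$ belongs to $\sigma_u$ for every $u\in E^-$.
    The kernel of the corresponding row of $S$ therefore contains a $k_0$-dimensional subspace $H$ all of whose points lie in $E^+$.

    Consider a line in $H$, and let $\tau$ consist of the sets $\xi(u)$ for its four points $u$.
    If $\tau$ were intersecting, the row of $S$ indexed by $v_\tau$ would vanish at no point of the line, which is impossible.
    So the four equations $f\cdot\eta(u)=1$ have no common solution $f\in\Z_2^r$.
    By linear algebra, an odd number of the four vectors $\eta(u)$ have sum zero.
    They are nonzero, so this number is three.
    The restriction of $\eta$ to $H$ now contradicts Lemma~\ref{lem:ternary}.
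\end{proof}

\begin{remark}
    We do not determine the least possible constant in Theorem~\ref{thm:unbounded}, but it is at least $3$.
    Indeed, $s=2$ if and only if $s_\R=2$~\cite{Er12}.
    By Theorem~\ref{thm:main}, the maximum of $s(P\times Q)$ over all pairs with $s(P)=s(Q)=2$ is thus exactly $R(3,3)-1$.
\end{remark}

\section{Polytopes with the same moment-angle manifold}\label{sec:betti}

We recall some facts from~\cite[Chapters~3 and~4]{BP}.
For a simplicial complex $K$ on $[m]$, write $\cZ_K=(D^2,S^1)^K$, and let $K_J$ be the full subcomplex on $J$.
Over a field $\F$,
$$
    H^*(\cZ_K;\F)\cong\Tor_{\F[m]}(\F[K],\F)=\bigoplus_{J\subset[m]}H_J,\qquad H_J=\widetilde H^*(K_J;\F).
$$
A class in $\widetilde H^q(K_J;\F)$ has bidegree $(q+1-|J|,2|J|)$, and the bigraded Betti numbers are the dimensions of the bigraded pieces.
The product $H_JH_{J'}$ lies in $H_{J\cup J'}$ and is zero if $J\cap J'\ne\varnothing$.
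For $K=K_P$, this is a Poincar\'e duality algebra with top class in $H_{[m]}$.

The first part of the next lemma is close to calculations of Migliore and Nagel~\cite{MN}.
The second part follows the method of Gitler and L\'opez de Medrano~\cite{GL}.

\begin{lemma}\label{lem:same}
    Let $c\ge1$, $d\ge c+3$, and $n\ge2d+c$.
    Let $P$ be a simple $n$-polytope with $m=n+c+1$ facets.
    Suppose that a vertex $v$ of $K_P$ satisfies the following conditions:
    \begin{enumerate}
        \item[(a)] every subset of $[m]\setminus\{v\}$ with fewer than $d$ elements is a face;
        \item[(b)] exactly $\binom{d+c-1}{c}$ maximal faces do not contain $v$.
    \end{enumerate}
    Then the bigraded ring $H^*(\cZ_P;\F)$, for any field $\F$, and the diffeomorphism type of $\cZ_P$ depend only on $n,c,d$.
\end{lemma}
\begin{proof}
    Assume that $v=m$, and let $B$ be the full subcomplex of $K_P$ on $[m-1]$.
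    It is an $(n-1)$-ball with $n+c$ vertices, so $\F[B]$ is Cohen--Macaulay of codimension $c$.
    Extend $\F$ if necessary, and divide by a linear system of parameters.
    This preserves the graded Betti numbers and gives a ring $\F[x_1,\ldots,x_c]/\mathfrak a$ whose dimension over $\F$ is the number of maximal faces of $B$; see~\cite[Chapter~II]{St}.
    Put $\mathfrak m=(x_1,\ldots,x_c)$.
    Condition~(a) gives $\mathfrak a\subset\mathfrak m^d$, and condition~(b) says that the two ideals have the same colength.
    Hence $\mathfrak a=\mathfrak m^d$.

    The ideal $\mathfrak m^d$ has a linear resolution, with Betti numbers depending only on $c$ and $d$.
    Thus $A=\bigoplus_{v\notin J}H_J$ is spanned by $1$ and by classes of bidegrees
    \begin{equation}\label{eq:strand}
        \bigl(-i,\,2(d+i-1)\bigr),\qquad 1\le i\le c,
    \end{equation}
    in numbers depending only on $c$ and $d$.
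    A product of two such classes has a bidegree outside this list, so it vanishes.
    The ideal $A'=\bigoplus_{v\in J}H_J$ has square zero, and Poincar\'e duality pairs it perfectly with $A$.
    Choose a homogeneous basis $1,\alpha_1,\alpha_2,\ldots$ of $A$, and let $\zeta,\beta_1,\beta_2,\ldots$ be the dual basis of $A'$, where $\zeta$ is the top class.
    Pairing with $A$ shows that $\alpha_i\beta_j=\delta_{ij}\zeta$.
    This determines the bigraded ring.

    We next show that the homology of $\cZ_B$ is represented by spheres.
    Since~\eqref{eq:strand} holds over every field, the reduced integral homology of each $B_J$ with $J\ne\varnothing$ is free and concentrated in degree $d-2$.
    The reduced homology of $\cZ_B$ is free and lies in degrees $2d-1,\ldots,2d+c-2$, with ranks depending only on $c$ and $d$.
    As $\cZ_B$ is simply connected, it is $(2d-2)$-connected.
    By the splitting $\Sigma\cZ_B\simeq\bigvee_{J\ne\varnothing}\Sigma^{|J|+2}B_J$ of~\cite{BBCG}, its suspension is a wedge of spheres up to homotopy.
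    The suspension map on $\pi_q(\cZ_B)$ is surjective for $q\le4d-3$ by Freudenthal's theorem.
    Since $2d+c-2\le4d-3$, the Hurewicz map of $\cZ_B$ is surjective in all positive degrees.

    Embed $P$ in $\R^m_{\ge0}$ by its defining inequalities.
    Then $\cZ_P$ is the nondegenerate intersection of real quadrics $\{z\in\C^m:(|z_1|^2,\ldots,|z_m|^2)\in P\}$; see~\cite[Section~6.1]{BP}.
    Put
    $$
        M=\{(z,t)\in\C^m\times\R_{\ge0}:(|z_1|^2,\ldots,|z_{m-1}|^2,|z_m|^2+t^2)\in P\}.
    $$
    These equations are also nondegenerate.
    Thus $M$ is a compact, stably parallelizable manifold of dimension $m+n+1$ with boundary $\cZ_P$.
    Shrinking $z_m$ to zero while fixing $|z_m|^2+t^2$ deforms $M$ onto a copy of the quotient of $\cZ_P$ by the last coordinate circle.
    This quotient is
    $$
        (\cZ_B\times\{1\})\cup(\cZ_{\operatorname{link}v}\times[0,1]),
    $$
    where the link is taken on $[m-1]$, and it deformation retracts to $\cZ_B$.
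    Hence $M\simeq\cZ_B$.

    Represent a basis of $\widetilde H_*(M)$ by spheres $S^{q_1},S^{q_2},\ldots$.
    We have $2q_i<\dim M$, so these can be taken disjointly embedded in the interior.
    Their normal bundles are stably trivial and of rank greater than $q_i$, hence trivial.
    Join their tubular neighborhoods by tubes to form a boundary connected sum $M_1$ of the manifolds $S^{q_i}\times D^{m+n+1-q_i}$.
    The inclusion $M_1\subset M$ is a homology isomorphism.
    The manifolds $\partial M_1$, $\partial M$, and $M\setminus\operatorname{int}M_1$ are simply connected, the last by general position.
    So $M\setminus\operatorname{int}M_1$ is a simply connected $h$-cobordism of dimension at least six.
    By the $h$-cobordism theorem, $\cZ_P$ is diffeomorphic to the connected sum of the products $S^{q_i}\times S^{m+n-q_i}$.
    The list of the $q_i$ depends only on $c$ and $d$.
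\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
    Put $d=64c+1$ and $n=c(d-1)$.
    The numerical assumptions of Lemma~\ref{lem:same} hold, since $c\ge3$.
    We construct two polytopes satisfying~(a) and~(b).

    Let $K_0$ be the boundary of the cyclic polytope of dimension $2(d-1)$ with $m_0=2(d-1)+c+1$ vertices, and let $v=m_0$.
    Every set of at most $d-1$ vertices is a face.
    By Gale's evenness criterion, the maximal faces avoiding $v$ are the unions of $d-1$ disjoint pairs of consecutive integers in $[m_0-1]$.
    There are $\binom{d+c-1}{c}$ of them.

    Take a set $W$ of $(c-2)(d-1)$ new vertices, and replace each minimal nonface $\sigma$ containing $v$ by $\sigma\cup W$.
    This iterated simplicial wedge of $K_0$ equals $K_P$ for a simple $n$-polytope $P$ with $n+c+1$ facets.
    The link of $W$ is $K_0$, and deleting $v$ leaves the join of $K_0\setminus v$ with the simplex on $W$.
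    Thus $P$ satisfies~(a) and~(b).

    We check that $s_\R(P)\le2$.
    For cyclic polytopes this is due to Erokhovets~\cite{Er09}; we give the pigeonhole argument in the form used in~\cite{CJ}.
    Let $S$ be any binary matrix with three columns and a row for each vertex of $K_P$.
    The set $[m_0]$ contains more than $64c$ blocks $\{2j-1,2j\}$, and there are $64$ possible ordered pairs of rows.
    So $c+1$ blocks carry the same ordered pair.
    Going through these blocks in increasing order, select the odd and the even element alternately.
    By Gale's criterion, the complement in $[m_0]$ of the selected set is a face $F$ of $K_0$.
    The selected rows take at most two values, so they have a common zero $x\ne0$ in $\Z_2^3$.
    Then $\supp(Sx)\subset F\cup W\in K_P$.
    Lemma~\ref{lem:criterion} gives $s_\R(P)\le2$.
    Since $P$ is not a simplex, $s(P)=s_\R(P)=2$.

    For the second polytope, cut a product of $c$ simplices by a hyperplane:
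    $$
        Q=\Bigl\{(y_{i,t})_{1\le i\le c,\ 0\le t<d}\ :\ y_{i,t}\ge0,\ \ \sum_t y_{i,t}=1\text{ for all }i,\ \ \sum_{i,t}t\,y_{i,t}\le d-\tfrac12\Bigr\}.
    $$
    Its face complex is of the kind studied by Murai~\cite{Mu}.
    The vertices of the product correspond to tuples $(t_1,\ldots,t_c)$ with $0\le t_i<d$, and the cutting hyperplane contains none of them.
    Hence $Q$ is a simple $n$-polytope with $cd+1=n+c+1$ facets.
    Label the facet $y_{i,t}=0$ by $(i,t)$, and label the cut by $v$.

    The vertices of $Q$ outside the cut are the tuples with $\sum_i t_i\le d-1$.
    There are $\binom{d+c-1}{c}$ of them, which proves~(b).
    Given a set $J$ of fewer than $d$ labels $(i,t)$, let $t_i$ be the least $t$ with $(i,t)\notin J$.
    Then $\sum_it_i\le|J|\le d-1$, and the corresponding vertex lies in all facets in $J$.
    This proves~(a).
    Finally, the $c$ sets $\{(i,t):0\le t<d\}$ are pairwise disjoint nonfaces, so $s(Q)\ge c$.

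    Lemma~\ref{lem:same}, applied to $P$ and $Q$, completes the proof.
\end{proof}

\end{document}
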